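\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\BC}{\mathcal C}
\newcommand{\BO}{\mathcal O}
\newcommand{\BL}{\mathcal L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A direct proof of the KdV/KP-I limit\\ of the Nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chiron and Rousset showed by compactness that small long waves of defocusing Nonlinear Schr\"odinger equations on a constant background are governed by the Korteweg-de Vries equation in dimension one, and by the Kadomtsev-Petviashvili I equation in higher dimensions. We give a shorter proof under the same hypotheses. We test the equation against a frequency truncation of the limit solution and apply Gronwall's inequality once. In dimension one, the argument works in the energy space and also gives a rate of convergence. In any dimension, it covers smooth ill-prepared data and gives convergence uniformly in time.
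\end{abstract}

\section{Introduction}

This paper concerns the equation
\begin{equation}\tag{NLS}
i\p_\tau\Psi+\frac12\Delta_z\Psi=\Psi f(|\Psi|^2),\qquad \Psi:\R_+\times\R^n\to\C,
\end{equation}
for $|\Psi|$ close to $1$. The nonlinearity $f\in\BC^\infty(\R,\R)$ is fixed, with $f(1)=0$ and $f'(1)>0$. The Gross-Pitaevskii equation is the case $f(R)=R-1$. The Hamiltonian is
$$\mathcal E(\Psi)=\frac12\int_{\R^n}|\nabla_z\Psi|^2+F(|\Psi|^2)\,dz,\qquad F(R)=2\int_1^Rf(r)\,dr .$$

\subsection{The long wave regime}

Let $c=\sqrt{f'(1)}$ and $k=6+2f''(1)/c^2$. For small $\e>0$, put
$$t=c\e^3\tau,\qquad X=(x,x_\perp)=\big(\e(z_1-c\tau),\,\e^2z_\perp\big),\qquad \Psi(\tau,z)=\psi^\e(t,X).$$
With $D=\p_t-\e^{-2}\p_x$, $\nabla^\e=(\p_x,\e\nabla_\perp)$ and $\Delta^\e=\nabla^\e\cdot\nabla^\e$, the equation becomes
\begin{equation}\label{nls}
ic\e D\psi^\e+\frac12\Delta^\e\psi^\e=\frac1{\e^2}f(|\psi^\e|^2)\psi^\e,\qquad
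\psi^\e_{|t=0}=\psi_0^\e=(1+\e^2A_0^\e)e^{i\e\vp_0^\e},
\end{equation}
where $A_0^\e$ and $\vp_0^\e$ are real. We look for solutions in the form
\begin{equation}\label{polar}
\psi^\e=a\,e^{i\e\vp^\e},\qquad a=1+\e^2A^\e\ge\frac12,\qquad (A^\e,\vp^\e)_{|t=0}=(A_0^\e,\vp_0^\e).
\end{equation}
Omitting the index $\e$, we use the density and velocity
$$N=\frac{a^2-1}{2\e^2}=A^\e+\frac{\e^2}2(A^\e)^2,\qquad u=(u_1,u_\perp)=\frac1{2c}\nabla^\e\vp^\e .$$
For smooth solutions, the imaginary and real parts of \eqref{nls} give
\begin{equation}\label{hydro}
DN+\frac1{\e^2}\nabla^\e\cdot(a^2u)=0,\qquad Du+\nabla^\e\mu=0,\qquad
\mu=|u|^2+\frac{f(a^2)}{2c^2\e^4}-\frac{\Delta^\e A^\e}{4c^2a}.
\end{equation}
The terms of order $\e^{-2}$ formally force $N$ and $u_1$ to have a common limit $A$. They cancel in the equation for $N+u_1$, whose formal limit is
\begin{equation}\label{limit}
2\p_tA+\frac k2\p_x(A^2)+\BL A=0,\qquad \BL=-\frac1{4c^2}\p_x^3+\p_x^{-1}\Delta_\perp .
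\end{equation}
If $n=1$, the term in $\Delta_\perp$ is absent and this is the KdV equation. If $n\ge2$, it is the KP-I equation, and is understood after one differentiation in $x$.

This limit was justified by Chiron and Rousset \cite{CR}, whose theorems we reprove here. Independently, B\'ethuel, Gravejat, Saut and Smets \cite{BGSS1} obtained an error estimate for the one-dimensional Gross-Pitaevskii equation, using its higher conservation laws and $H^3$ bounds on the data. Further error estimates for smooth solutions are in \cite{BGSS2,Ch} and in the recent work of Schneider and Thorin \cite{ST}. Germain and Rousset \cite{GR} extended the compactness method to smooth Schr\"odinger maps.

\subsection{The KdV limit in the energy space}

Let $n=1$. As in \cite{CR}, the two flows are provided by the following results.

\begin{theo}[{\cite[Theorem III.3.1]{Z}}]\label{CauchyNLS}
If $\Psi_0=a_0e^{i\phi_0}$ and $\|a_0-1\|_{H^1}+\|\p_z\phi_0\|_{L^2}$ is small enough, then (NLS) has a unique solution $\Psi\in\Psi_0+\BC(\R_+,H^1)$ with datum $\Psi_0$, and $\mathcal E(\Psi)$ is constant in time.
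\end{theo}

\begin{theo}[\cite{KPV}]\label{CauchyKdV}
For $A_0\in H^1(\R)$, the KdV equation has a unique solution with datum $A_0$ such that $A\in\BC(\R_+,H^1)$ and $\p_xA\in L^4_{loc}(\R_+,L^\infty)$.
\end{theo}

The main result is Theorem 3 of \cite{CR}, to which we add the estimate \eqref{rate}.

\begin{theo}\label{main}
Let $A_0^\e\in H^1(\R)$ and $\vp_0^\e\in\dot H^1(\R)$ satisfy
$$M=\sup_{0<\e<1}\Big\{\|A_0^\e\|_{H^1}+\frac1\e\|\p_x\vp_0^\e-2cA_0^\e\|_{L^2}\Big\}<\infty,\qquad A_0^\e\to A_0\ \text{ in }L^2 .$$
There is $\e_0=\e_0(M)>0$ such that, for $0<\e\le\e_0$, the solution $\psi^\e\in\psi_0^\e+\BC(\R_+,H^1)$ of \eqref{nls} has the form \eqref{polar}, with $A^\e,\vp^\e\in\BC(\R_+\times\R,\R)$. Let $A$ be the solution of KdV with datum $A_0$. For every $T>0$, there is $C$ independent of $\e$ such that
\begin{equation}\label{rate}
\sup_{[0,T]}\Big\{\|A^\e-A\|_{L^2}+\|\p_x\vp^\e-2cA\|_{L^2}\Big\}\le C\big(\|A_0^\e-A_0\|_{L^2}+\e^{1/6}\big).
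\end{equation}
Moreover, $A^\e\to A$ in $\BC([0,T],H^s)$ for every $s<1$.
\end{theo}

We have not found a rate at this regularity in the literature, and we have not tried to optimize the exponent.

The proof begins, as in \cite{CR}, with uniform bounds drawn from a combination of energy and momentum, an idea that \cite{CR} attributes to \cite{BGS}. From there, \cite{CR} proves fractional time regularity for a fast transport system, extracts a locally convergent subsequence, passes to the limit in the weak formulation, identifies the limit by weak-strong uniqueness, and finally makes the convergence uniform in time and global in space. We replace these five steps by one computation, Lemma \ref{compare}. In
$$\|N-A\|_{L^2}^2=\|N\|_{L^2}^2+\|A\|_{L^2}^2-2\int NA ,$$
the first term is the momentum up to $\BO(\e)$ and the second is constant. So only the cross term has to be followed in time. It is linear in $N$, so the equation is needed only in weak form, and all derivatives fall on $A$, which we truncate in frequency.

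This is the relative entropy principle of Dafermos \cite{Da}, known in singular limits as the modulated energy method \cite{Br}. Han-Kwan \cite{HK} used it, with correctors, to derive KdV from the Vlasov-Poisson system. Here no corrector is needed, and the $H^1$ regularity of $A$ suffices. Lemma \ref{compare} can also be seen as a version, for approximate solutions, of the uniqueness estimate in \cite{CR}.

\subsection{The KdV and KP-I limits for smooth data}

The same lemma gives the results of \cite{CR} in arbitrary dimension. The first of them provides a time of existence independent of $\e$.

\begin{theo}\label{exist}
Let $n\ge1$, $s>1+n/2$ and $M_s=\sup_{0<\e<1}\|(A_0^\e,\nabla^\e\vp_0^\e)\|_{H^{s+1}}<\infty$. There are $T,\e_0,K>0$, depending on $M_s$, such that for $0<\e\le\e_0$, \eqref{nls} has a unique solution $\psi^\e\in\psi_0^\e+\BC([0,T],H^{s+1})$. It has the form \eqref{polar} with $A^\e,\ \vp^\e-\vp_0^\e\in\BC([0,T],H^{s+1})$, and
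\begin{equation}\label{unif}
\sup_{[0,T]}\big\{\|A^\e\|_{H^{s+1}}+\|\nabla^\e\vp^\e\|_{H^s}\big\}\le K .
\end{equation}
\end{theo}

We have nothing new to add to its proof, which rests on Grenier's complex amplitude \cite{Gr}, and we include it only for completeness.

For data in $H^s$ with $s>1+n/2$, equation \eqref{limit} has a unique maximal solution $A\in\BC([0,T_{\max}),H^s)$, whose norm is unbounded if $T_{\max}<\infty$. This is the classical energy method (see \cite{IN} for $n=2$), which applies in any dimension because $\BL$ is a skew-adjoint Fourier multiplier.

\begin{theo}\label{ill}
In the setting of Theorem \ref{exist}, suppose that $(A_0^\e,\p_x\vp_0^\e,\e\nabla_\perp\vp_0^\e)\to(A_0,\p_x\vp_0,0)$ in $L^2$. Then the solution $A$ of \eqref{limit} with datum $\frac12(A_0+\frac1{2c}\p_x\vp_0)$ exists on $[0,T]$, and
$$\frac12\Big(A^\e+\frac1{2c}\p_x\vp^\e\Big)\to A\quad\text{in }\BC([0,T],H^\sigma),\qquad\sigma<s .$$
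Moreover, $A^\e\rightharpoonup A$ and $\p_x\vp^\e\rightharpoonup2cA$ weakly in $L^2([0,T]\times\R^n)$.
\end{theo}

In \cite{CR}, the strong convergence is stated in $L^2([0,T],H^\sigma)$. For prepared data, the two components converge separately.

\begin{theo}\label{well}
In the setting of Theorem \ref{ill}, suppose that $\|\p_x\vp_0^\e-2cA_0^\e\|_{L^2}\to0$. Then, for every $m<s+1$,
$$A^\e\to A\ \text{ in }\BC([0,T],H^m),\qquad \p_x\vp^\e\to2cA\ \text{ in }\BC([0,T],H^{m-1}).$$
If $n\ge2$, $\|\p_x\vp_0^\e-2cA_0^\e\|_{L^2}=\BO(\e)$ and $\|\nabla_\perp\vp_0^\e\|_{L^2}=\BO(1)$, then $\|\nabla_\perp\vp^\e\|_{L^2}$ is bounded uniformly in $\e$ and $t\in[0,T]$.
\end{theo}

Section \ref{sec1} contains the whole proof of Theorem \ref{main}. Theorems \ref{exist}, \ref{ill} and \ref{well} are proved in Section \ref{secn}.

\section{Proof of Theorem \ref{main}}\label{sec1}

We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and scalar product of $L^2$. The letter $K$ denotes constants depending only on $f$ and $M$.

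\subsection{Preliminaries}

In any dimension, the rescaled energy and momentum are
$$E=\int a^2|u|^2+\frac{\e^2}{4c^2}|\nabla^\e A^\e|^2+\frac{F(a^2)}{4c^2\e^4}\,dX,\qquad P=\la N,u_1\ra .$$
Since $a^2=1+2\e^2N$ and $F(R)=c^2(R-1)^2+\BO(|R-1|^3)$, we have, as long as $|a-1|\le1/2$,
\begin{equation}\label{EP}
E\pm2P=\|N\pm u_1\|^2+\|u_\perp\|^2+\frac{\e^2}{4c^2}\|\nabla^\e A^\e\|^2+\BO\Big(\e^2\|N\|_{L^\infty}\big(\|N\|^2+\|u\|^2\big)\Big).
\end{equation}

Now let $n=1$, so that $u=u_1$. In the variable $z$, the norm appearing in Theorem \ref{CauchyNLS} is at most $K\e^{3/2}$. Hence $\psi^\e$ is global for small $\e$, and $E=\mathcal E/(2c^2\e^3)$ is conserved. On a time interval $[0,T]$ where $|\psi^\e|\ge1/2$, the continuous function $\psi^\e$ has a unique continuous lifting \eqref{polar}, and $N\in\BC([0,T],H^1)$, $u\in\BC([0,T],L^2)$.

The first lemma checks that the standard conservation laws hold at this regularity. Set $J=a^2u$ and $p(R)=Rf(R)-\frac12F(R)$, so that $p'(R)=Rf'(R)$.

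\begin{lem}\label{laws}
On such an interval, $P$ is constant and, in the sense of distributions,
\begin{equation}\label{local}
DN+\frac1{\e^2}\p_xJ=0,\qquad
DJ+\p_x\Big(2a^2u^2+\frac{\e^2}{2c^2}(\p_xA^\e)^2+\frac{p(a^2)}{2c^2\e^4}-\frac1{4c^2}\p_x^2N\Big)=0 .
\end{equation}
\end{lem}

\begin{proof}
If $ic\e D\psi+\frac12\p_x^2\psi=G$ with $\psi$ and $G$ smooth in $x$, then
\begin{align*}
c\e D|\psi|^2+\p_x\Im(\bar\psi\p_x\psi)&=2\Im(\bar\psi G),\\
c\e D\Im(\bar\psi\p_x\psi)+\p_x\Big(|\p_x\psi|^2-\frac14\p_x^2|\psi|^2\Big)&=\Re(\bar G\p_x\psi-\bar\psi\p_xG).
\end{align*}
By mollification in $x$, these identities extend to $\psi,G\in\BC([0,T],H^1_{loc})$. For $\psi=\psi^\e$ and $G=\e^{-2}f(a^2)\psi^\e$, their right-hand sides are $0$ and $-\e^{-2}\p_xp(a^2)$. Since $\Im(\bar\psi\p_x\psi)=2c\e J$ and $|\p_x\psi|^2=\e^4(\p_xA^\e)^2+4c^2\e^2a^2u^2$, this is \eqref{local}.

Let $\chi_R=\chi(\cdot/R)$, with $\chi\in\BC_c^\infty(\R)$ equal to $1$ near $0$. By \eqref{local}, $J(t)-J(0)$ is the derivative of an element of $L^1+H^{-1}$, so $\la J(t)-J(0),\chi_R\ra\to0$ as $R\to\infty$. Next, $\psi^\e-\psi_0^\e\in\BC([0,T],H^1)$ tends to $0$ as $|x|\to\infty$, uniformly in time. By continuity of the lifting, so does $\vp^\e-\vp_0^\e$. Therefore
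$$2c\la u(t)-u(0),\chi_R\ra=-\la\vp^\e(t)-\vp_0^\e,\chi_R'\ra\to0 .$$
As $J-u=2\e^2Nu$ is integrable, subtracting the two limits gives $P(t)=P(0)$.
\end{proof}

\subsection{Uniform estimates}

\begin{lem}\label{bounds}
There is $\e_0=\e_0(M)$ such that, for $\e\le\e_0$ and all $t\ge0$, \eqref{polar} holds and
$$\|A^\e\|_{H^1}+\|N\|_{H^1}+\frac1\e\|N-u\|\le K .$$
\end{lem}

\begin{proof}
Fix $\eta\in(0,1/2)$ such that $F(r^2)\ge\frac{c^2}2(r^2-1)^2$ for $|r-1|\le\eta$. For small $\e$, we have $\|a-1\|_{L^\infty}<\eta$ at $t=0$. Let $[0,T^*)$ be the largest interval on which this inequality holds. There, $|N|$ and $|A^\e|$ are comparable, and $E$ and $P$ are conserved. The hypothesis and \eqref{EP} at $t=0$ give $E\le K$ and $E-2P\le K\e^2$.

The bound on $E$ yields $\|N\|+\|u\|\le K$. The bound on $E-2P$, together with \eqref{EP} and $\|A^\e\|_{L^\infty}^2\le2\|A^\e\|\,\|\p_xA^\e\|$, then yields
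$$\frac1{\e^2}\|N-u\|^2+\frac1{4c^2}\|\p_xA^\e\|^2\le K\big(1+\|N\|_{L^\infty}\big)\le K\big(1+\|\p_xA^\e\|^{1/2}\big).$$
So the left-hand side is at most $K$. As $\p_xN=a\p_xA^\e$, the estimate holds on $[0,T^*)$. In particular $\|a-1\|_{L^\infty}\le K\e^2\le\eta/2$ for small $\e$. Since $a$ is continuous in time with values in $L^\infty$, we get $T^*=\infty$.
\end{proof}

\subsection{A comparison lemma}

In this subsection, $n$ is arbitrary. For $\lambda\ge1$, let $\Pi$ be the Fourier projection on $\{|\xi|\le\lambda\}$ if $n=1$, and on $\{|\xi|\le\lambda,\ |\xi_1|\ge1/\lambda\}$ if $n\ge2$. On the range of $\Pi$, the operator $\BL$ is bounded and skew-symmetric.

\begin{lem}\label{compare}
Let $A,W\in\BC([0,T],L^2)$ be real and bounded by $B$ in $L^\infty([0,T],H^1\cap L^\infty)$. Suppose that $A$ solves \eqref{limit} and that $\int_0^T\|\p_xA\|_{L^\infty}dt\le B$. Put $\zeta=\Pi A$ and
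\begin{align*}
\delta(t)&=2\la W,\zeta\ra\Big|_0^t-\int_0^t\Big(2\la W,\p_t\zeta\ra+\la W,\BL\zeta\ra+\frac k2\la W^2,\p_x\zeta\ra\Big)dt',\\
\omega&=\sup_{[0,T]}\big\{\|(1-\Pi)A\|+\|(1-\Pi)(A^2)\|\big\}.
\end{align*}
Then, with $C$ depending only on $k$, $B$ and $T$,
$$\sup_{[0,T]}\|W-A\|^2\le C\Big(\|W(0)-A(0)\|^2+\sup_{[0,T]}\big\{\|W\|^2-\|W(0)\|^2\big\}+\sup_{[0,T]}|\delta|+\omega\Big).$$
\end{lem}

The quantity $\delta$ is the error made by $W$ in the weak form of \eqref{limit}, for the single test function $\zeta$.

\begin{proof}
By \eqref{limit}, $\zeta\in\BC^1([0,T],H^m)$ for every $m$, and
\begin{equation}\label{zeta}
2\p_t\zeta+\BL\zeta=-\frac k2\Pi\p_x(A^2).
\end{equation}
Pairing with $\zeta$ and letting $\lambda\to\infty$ shows that $\|A\|$ is constant, because $\int A^2\p_xA=0$. For fixed $\lambda$, inserting \eqref{zeta} in the definition of $\delta$ gives
$$2\la W,\Pi A\ra\Big|_0^t=\delta(t)+\frac k2\int_0^t\Big(\la W^2,\p_x\Pi A\ra-\la W,\p_x\Pi(A^2)\ra\Big)dt' .$$
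Since $W$ and $W^2$ are bounded in $H^1$, an integration by parts shows that removing $\Pi$ from this identity costs at most $C\omega$. Without $\Pi$, the integrand equals
$$\int(W^2-2WA)\,\p_xA\,dX=\int(W-A)^2\,\p_xA\,dX .$$
Expanding $\|W-A\|^2$, we obtain
$$\|W-A\|^2\Big|_0^t\le\|W\|^2\Big|_0^t+|\delta(t)|+C\omega+\frac{|k|}2\int_0^t\|\p_xA\|_{L^\infty}\|W-A\|^2\,dt' ,$$
and Gronwall's inequality concludes the proof.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

The limit $A_0$ of a bounded family of $H^1$ lies in $H^1$, so $A$ is given by Theorem \ref{CauchyKdV}. By Lemma \ref{bounds}, we may apply Lemma \ref{compare} to $W=N$, with $B$ independent of $\e$. Below, $C$ is independent of $\e$ and $\lambda$.

As $A$ and $A^2$ are bounded in $H^1$ on $[0,T]$, we have $\omega\le C/\lambda$. As $\|N\|^2=P+\la N,N-u\ra$, we have $\|N(t)\|^2-\|N(0)\|^2\le K\e$. It remains to bound $\delta$. Taylor's formula gives
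$$\frac{p(a^2)}{2c^2\e^4}=\frac N{\e^2}+\Big(1+\frac{f''(1)}{c^2}\Big)N^2+\BO(\e^2|N|^3).$$
The singular terms therefore cancel in the sum of the two equations \eqref{local}, which reads
$$\p_t(N+J)+\BL N+\p_x\Big(\frac k2N^2+r\Big)=0,\qquad r=2(a^2u^2-N^2)+\frac{\e^2}{2c^2}(\p_xA^\e)^2+\BO(\e^2|N|^3).$$
By Lemma \ref{bounds}, $\|r\|_{L^1}+\|J-N\|\le K\e$. The equation holds in $\BC([0,T],H^{-2})$, so we can test it against $\zeta$. This gives
$$\delta(t)=\la N-J,\zeta\ra\Big|_0^t+\int_0^t\Big(\la J-N,\p_t\zeta\ra+\la r,\p_x\zeta\ra\Big)dt' .$$
From \eqref{zeta} and the $H^1$ bound on $A$, we have $\|\zeta\|+\|\p_x\zeta\|_{L^\infty}+\|\p_t\zeta\|\le C\lambda^2$. Hence $|\delta|\le C\e\lambda^2$, and Lemma \ref{compare} yields
$$\sup_{[0,T]}\|N-A\|^2\le C\Big(\|N(0)-A_0\|^2+\e\lambda^2+\frac1\lambda\Big).$$
Take $\lambda=\e^{-1/3}$. Since $\|A^\e-N\|+\|u-N\|\le K\e$, we obtain \eqref{rate}. The convergence in $\BC([0,T],H^s)$ for $s<1$ follows by interpolation with the $H^1$ bound of Lemma \ref{bounds}. \qed

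\section{The case of arbitrary dimension}\label{secn}

From now on, $K$ depends on $f$, $n$, $s$ and $M_s$.

\subsection{Proof of Theorem \ref{exist}}

Following \cite{Gr,CR}, we seek $\psi^\e=b\,e^{i\e\theta}$, with $b=1+\e^2\alpha$ complex and $\theta$ real. With $v=\frac1{2c}\nabla^\e\theta$, equation \eqref{nls} holds provided that
\begin{gather}
D\alpha+2v\cdot\nabla^\e\alpha+\frac b{\e^2}\nabla^\e\cdot v=\frac i{2c\e}\Delta^\e\alpha,\label{alpha}\\
D\theta=-2c|v|^2-\frac{f(|b|^2)}{c\e^4}.\label{theta}
\end{gather}
With $h=f'(|b|^2)/c^2$, the gradient of \eqref{theta} is
\begin{equation}\label{v}
Dv+2v\cdot\nabla^\e v+\frac h{\e^2}\Re(\bar b\,\nabla^\e\alpha)=0 .
\end{equation}
The system \eqref{alpha}, \eqref{v} for $U=(\alpha,v)$ is hyperbolic, with symmetrizer $\mathrm{diag}(1,h^{-1})$, up to a skew-adjoint term with constant coefficients acting on $\alpha$. For fixed $\e$, the usual theory \cite{Ma,Gr} gives a solution in $\BC([0,T^\e),H^{s+1})$ with datum $(A_0^\e,\frac1{2c}\nabla^\e\vp_0^\e)$. It can be continued while it stays bounded in $H^{s+1}$ with $h\ge1/2$.

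Let $y=\|U\|_{H^{s+1}}$, and recall that $H^{s+1}\subset W^{2,\infty}$. We work on an interval where $\e^2y$ is below a small constant, chosen so that $|b-1|\le1/2$ and $1/2\le h\le2$. Apply $\Lambda=(1-\Delta)^{(s+1)/2}$ to the system, and write $(\tilde\alpha,\tilde v)=\Lambda U$. The coefficients $v$, $\e^{-2}(b-1)$ and $\e^{-2}(h\bar b-1)$ are bounded by $Ky$ in $H^{s+1}$. So the Kato-Ponce estimate \cite{KP}, in the form $\|[\Lambda,g]w\|\le K\|g\|_{H^{s+1}}\|w\|_{H^s}$, bounds all the commutators by $Ky^2$ in $L^2$. By \eqref{alpha}, we also have $|Dh|+|\nabla^\e\cdot(h^{-1}v)|\le Ky$.

We now differentiate $Y=\int|\tilde\alpha|^2+h^{-1}|\tilde v|^2\,dX$, which is comparable to $y^2$. Under the integral, $\p_t$ may be replaced by $D$. The Schr\"odinger term contributes nothing. The commutators, the transport by $v$ and the derivative of $h$ contribute at most $Ky^3$. The two singular terms add up to
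$$-\frac2{\e^2}\Re\int\bar b\,\nabla^\e\cdot(\tilde\alpha\tilde v)\,dX=2\Re\int\tilde\alpha\,\tilde v\cdot\nabla^\e\bar\alpha\,dX\le Ky^3 .$$
Thus $Y'\le KY^{3/2}$. By continuation, there are $T$ and $\e_0$, depending on $M_s$, such that $U$ exists on $[0,T]$ with $y\le K$ for $\e\le\e_0$.

The last term of \eqref{v} is a gradient, so $\nabla^\e\wedge v$ solves a homogeneous linear transport equation and remains zero. Hence the solution $\theta$ of \eqref{theta} with datum $\vp_0^\e$ satisfies $\nabla^\e\theta=2cv$. Since $D(\theta-\vp_0^\e)\in\BC([0,T],H^{s+1})$, the function $\theta-\vp_0^\e$ belongs to the same space. Therefore $\psi^\e=be^{i\e\theta}$ solves \eqref{nls} in $\psi_0^\e+\BC([0,T],H^{s+1})$. Solutions in this class are bounded, so uniqueness follows from the $L^2$ estimate for a difference. Finally, $A^\e=(|b|-1)/\e^2$ and $\vp^\e=\theta+\e^{-1}\arg b$ satisfy \eqref{polar} and \eqref{unif}, because $|b-1|\le1/2$ and $y\le K$. \qed

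\subsection{Proof of Theorem \ref{ill}}

Set $W=\frac12(N+u_1)$ and $Z=\frac12(N-u_1)$. By \eqref{unif}, both are bounded in $H^s\subset H^1\cap L^\infty$. We check the terms of Lemma \ref{compare} for $W$.

\medskip\noindent{\bf Step 1: conserved quantities.}
The differential of $E$ with respect to $(N,u)$ is $2\e^2\la\mu,dN\ra+2\la a^2u,du\ra$. It vanishes on $(\p_xN,\p_xu)$ by translation invariance. Using \eqref{hydro} and $\nabla^\e u_1=\p_xu$, we find
$$\frac{dE}{dt}=2\e^2\la\mu,DN\ra+2\la a^2u,Du\ra=0,\qquad
\frac{dP}{dt}=\frac1{\e^2}\la a^2u,\p_xu\ra+\la\mu,\p_xN\ra=0 .$$
Then \eqref{EP} and \eqref{unif} give, on $[0,T]$,
\begin{equation}\label{pm}
\|N\pm u_1\|^2+\|u_\perp\|^2\le\big(\|N\pm u_1\|^2+\|u_\perp\|^2\big)_{|t=0}+K\e^2 .
\end{equation}
Since $u_\perp(0)\to0$ in $L^2$, it follows that $\sup_{[0,T]}\{\|W\|^2-\|W(0)\|^2\}\to0$.

\medskip\noindent{\bf Step 2: the equations for $W$ and $Z$.}
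We have $\p_xu_\perp=\e\nabla_\perp u_1$, so $\p_x|u_\perp|^2=\BO(\e)$ in $L^2$. Expanding \eqref{hydro} with the help of \eqref{unif}, we get, with remainders measured in $L^\infty([0,T],H^{-1})$,
\begin{align*}
\p_tN&=\frac2{\e^2}\p_xZ-\frac1\e\nabla_\perp\cdot u_\perp-2\p_x(Nu_1)+\BO(\e),\\
\p_tu_1&=-\frac2{\e^2}\p_xZ-\p_x\Big(u_1^2+\frac{f''(1)}{c^2}N^2-\frac1{4c^2}\p_x^2N\Big)+\BO(\e).
\end{align*}
Let $Q=2Nu_1+u_1^2+\frac{f''(1)}{c^2}N^2$, so that $|Q-\frac k2W^2|\le K|Z|$. The sum and the difference of these equations are
\begin{equation}\label{WZ}
2\p_tW+\p_xQ-\frac1{4c^2}\p_x^3N+\frac1\e\nabla_\perp\cdot u_\perp=\BO(\e),\qquad
\p_tZ-\frac2{\e^2}\p_xZ=\BO\Big(\frac1\e\Big).
\end{equation}

\medskip\noindent{\bf Step 3: local decay of $Z$.}
We use an increasing weight, as in Kato's smoothing estimate \cite{Ka}. Pairing the second equation of \eqref{WZ} with $Z\arctan x$, which is bounded in $H^1$, gives
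$$\frac12\frac d{dt}\int Z^2\arctan x\,dX+\frac1{\e^2}\int\frac{Z^2}{1+x^2}\,dX\le\frac K\e,
\qquad\text{hence}\qquad\int_0^T\!\!\int\frac{Z^2}{1+x^2}\,dXdt\le K\e .$$
Since $Z$ is bounded in $L^2$ and compactly supported functions are dense, we deduce that
\begin{equation}\label{decay}
\int_0^T\!\!\int|Z|\,|g|\,dXdt\to0\qquad\text{for every }g\in L^2([0,T]\times\R^n).
\end{equation}

\medskip\noindent{\bf Step 4: conclusion.}
Let $T'\le T$ with $T'<T_{\max}$, fix $\lambda$, and test the first equation of \eqref{WZ} against $\zeta=\Pi A$ on $[0,T']$. The relation $\p_xu_\perp=\e\nabla_\perp u_1$ gives $\e^{-1}\la\nabla_\perp\cdot u_\perp,\zeta\ra=-\la u_1,\p_x^{-1}\Delta_\perp\zeta\ra$. Therefore
$$\delta(t)=\int_0^t\Big(\Big\la Q-\frac k2W^2,\p_x\zeta\Big\ra-\Big\la Z,\frac1{4c^2}\p_x^3\zeta+\p_x^{-1}\Delta_\perp\zeta\Big\ra\Big)dt'+\BO(\e),$$
which tends to $0$ uniformly in $t$ by \eqref{decay}. As $W(0)\to A(0)$ in $L^2$, Lemma \ref{compare} and Step 1 give
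$$\limsup_{\e\to0}\ \sup_{[0,T']}\|W-A\|^2\le C\omega .$$
The curves $A(t)$ and $A(t)^2$, $0\le t\le T'$, are compact in $L^2$, so $\omega\to0$ as $\lambda\to\infty$. Thus $W\to A$ in $\BC([0,T'],L^2)$.

In particular, $A$ inherits the bound $\|A\|_{H^s}\le K$, independently of $T'$. So $T_{\max}>T$ and we may take $T'=T$. Since $N-A^\e=\BO(\e^2)$ in $H^s$, the strong convergence follows by interpolation. The weak convergences follow from $N=W+Z$, $u_1=W-Z$ and \eqref{decay}. \qed

\subsection{Proof of Theorem \ref{well}}

By \eqref{pm} with the minus sign, $Z\to0$ in $\BC([0,T],L^2)$. With Theorem \ref{ill}, this shows that $A^\e$ and $u_1$ tend to $A$ in $\BC([0,T],L^2)$. The limit inherits the $H^{s+1}$ bound \eqref{unif}, and interpolation gives the stated convergences. Under the last hypothesis of the theorem, the right-hand side of \eqref{pm} with the minus sign is $\BO(\e^2)$. Hence $\|\nabla_\perp\vp^\e\|=2c\|u_\perp\|/\e$ is bounded. \qed

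\end{document}
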